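\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rep}[1]{\mathbf{#1}}
\newcommand{\brep}[1]{\overline{\mathbf{#1}}}
\newcommand{\vev}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\begin{titlepage}
\begin{center}
{\Large\bf Leptogenesis in a minimal renormalizable\\[2mm] perturbative SO(10) model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}
\begin{abstract}
We ask how weakly coupled a realistic supersymmetric SO(10) model can be if it has no higher-dimensional operators. For renormalizable models with matter parity and the MSSM spectrum at low energy, we show that the one-loop gauge coefficient obeys $b\ge 9$, whatever representations are used, and that this bound is attained. Two models with Higgs fields $\rep{45}+\rep{54}+\rep{16}+\brep{16}$ and one matter $\rep{10}$ decide the question. Model 1 has one Higgs $\rep{10}$ and $b=8$. It is excluded by an upper bound on the muon mass. Model 2 has two Higgs $\rep{10}$'s and $b=9$. It reproduces the charged fermion masses and the CKM matrix exactly and stays perturbative up to the Planck scale. Gauge singlets, which leave $b$ unchanged, supply the neutrino masses for either ordering and any phases. They can also produce the observed baryon asymmetry by resonant leptogenesis at a reheating temperature of $10^4$ GeV, well below the gravitino bound.
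\end{abstract}
\end{titlepage}

\section{Introduction}

Supersymmetric SO(10) puts each family in one spinor and explains why the gauge couplings of the minimal supersymmetric standard model (MSSM) meet at $M_G\simeq2\times10^{16}$ GeV. It also contains the right-handed neutrinos needed for the seesaw mechanism and for leptogenesis \cite{FY}. Its weak point is the running above $M_G$. At one loop,
\be
\frac1{\alpha_G(\mu)}=\frac1{\alpha_G(M_G)}-\frac b{2\pi}\ln\frac\mu{M_G},
\qquad b=\sum_{\rm chiral}T(\rep R)-24,
\label{RG}
\ee
with the indices of Table \ref{index}. The renormalizable model with $\rep{10}+\rep{126}+\brep{126}+\rep{210}$ has $b=109$ and a Landau pole near $4M_G$.

\begin{table}[h]
\centering
\begin{tabular}{|c|cccccccc|}
\hline
$\rep R$ & $\rep1$ & $\rep{10}$ & $\rep{16}$ & $\rep{45}$ & $\rep{54}$ & $\rep{120}$ & $\rep{144}$ & $\rep{126}$\\ \hline
$T(\rep R)$ & 0 & 1 & 2 & 8 & 12 & 28 & 34 & 35\\ \hline
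\end{tabular}
\caption{The irreducible representations with $T\le35$, up to conjugation \cite{Slansky}.}
\label{index}
\end{table}

Kikuchi \cite{Kikuchi}, following Ref.~\cite{Chang}, asked for the model of smallest $b$ that
\begin{enumerate}
\item[(1)] keeps the gauge coupling unification of the MSSM,
\item[(2)] is perturbative up to the Planck scale,
\item[(3)] agrees with the data.
\end{enumerate}
His proposal uses the Higgs fields $\rep{10}+\rep{16}+\brep{16}+\rep{45}$ and a vector-like matter spinor, so that $b=-1$. It is an effective theory. The fermion masses are fitted with operators of dimension five and six. As we shall see, its Higgs fields cannot reach the MSSM vacuum without further such operators. Its leptogenesis also leaves the gravitino problem open.

A second line of work keeps the superpotential renormalizable. The Higgs sector $\rep{45}+\rep{54}+\rep{16}+\brep{16}$ breaks SO(10) correctly \cite{Higgs}, and matter fields in the $\rep{10}$ can pass this breaking on to the fermion masses. With one Higgs $\rep{10}$, Malinsk\'y \cite{Malinsky} found that one matter $\rep{10}$ does not suffice. Heinze and Malinsk\'y \cite{HM} confirmed this by $\chi^2$ fits and found numerical solutions with two matter $\rep{10}$'s, which corresponds to $b=9$. They assumed that a triplet dominates the neutrino masses and did not treat baryogenesis. Leptogenesis has been obtained with three matter $\rep{10}$'s \cite{Frigerio}, which requires $b\ge10$ in any renormalizable completion.

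Here we solve the minimization problem for renormalizable models. We call a model \emph{admissible} if it has the following properties.
\begin{itemize}
\item The superpotential is at most cubic, and a $Z_2$ matter parity commuting with SO(10) is unbroken.
\item A supersymmetric vacuum breaks SO(10) to the standard model (SM) group.
\item The only light fields with SM charges are three odd families and one even pair of Higgs doublets.
\end{itemize}
The representations and the number of singlets are arbitrary. Fermion masses are matched at tree level at $M_G$.

\begin{theorem}
(a) If the masses and mixings at $M_G$ lie in the range \eqref{range}, which contains the measured values, every admissible model that reproduces them has $b\ge9$.
(b) An admissible model with $b=9$ reproduces the measured charged fermion masses and CKM matrix, together with any light neutrino mass matrix whose eigenvalues are below $0.1$ eV.
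\end{theorem}

Part (a) covers all field contents, and it replaces the fits of Refs.~\cite{Malinsky,HM} for one matter $\rep{10}$ by an explicit inequality. The model of part (b) differs from that of Ref.~\cite{HM} and is solved analytically. To our knowledge it is the first at this value of $b$ with a complete neutrino sector and successful leptogenesis. All numbers below follow by arithmetic from the displayed formulae and the cited inputs.

\section{Fermion mass matrices}

We first find the field contents allowed by $b\le9$, that is, by $\sum T\le33$. The only complex representation within this limit is the spinor. Massive states pair with states of the same parity. The net number of $\rep{16}$'s is therefore three in the odd sector and zero in the even sector. The three odd spinors contribute 6, which leaves no room for a $\rep{120}$.

The SM singlets in $\rep1$, $\rep{45}$ and $\rep{54}$ are neutral under the U(1) that commutes with SU(5), and the $\rep{10}$ has no SM singlet. To break this U(1) we need an even pair $\rep{16}+\brep{16}$. Its vacuum expectation values (VEVs) preserve SU(5).

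The even sector must also contain both a $\rep{45}$ and a $\rep{54}$. The two obstructions are known for small Higgs sectors \cite{Higgs,BarrRaby}. We need them for any number of fields, and we may set the odd fields to zero.

\emph{Suppose there is no even $\rep{54}$.} Then SU(5) is broken by the components $y_a$ of adjoints $A_a$ along the hypercharge generator. The adjoints appear in $\frac12m_{ab}\Tr A_aA_b$, where $m_{ab}$ includes singlet VEVs, in $\Tr A_a[A_b,A_c]$, and in couplings to two spinors or two vectors. The adjoint VEVs commute, the spinor VEVs have zero hypercharge, and the vectors have no VEV. Hence the $F$-terms give $m_{ab}y_b=0$. The colour octets commute with all VEVs, so their mass matrix is also $m_{ab}$. Since $y\ne0$, an octet is massless.

\emph{Suppose there is no even $\rep{45}$.} Then a $\rep{54}$ has a VEV. Set the $\rep{10}$'s to zero, since they contain neither a VEV nor a $(3,2,\frac16)$. No remaining term couples a $\rep{54}$ to spinors, so the superpotential is invariant under separate SO(10) rotations of the two sectors. Each sector breaks the $(3,2,\frac16)$ generators. There are thus two massless multiplets of this type, and only one is eaten.

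So far we have $\sum T\ge6+4+8+12=30$, which already rules out asymptotic freedom. At most 3 units remain, and only $\rep{10}$'s fit. With $N_H$ even and $N_M$ odd $\rep{10}$'s,
\be
b=6+N_H+N_M .
\ee
If $N_H=0$, the up quarks are massless. If $N_M=0$, the down quarks and charged leptons have equal masses. The only candidate with $b<9$ is therefore $N_H=N_M=1$.

From now on $N_M=1$. We write $X$ for the matter $\rep{10}$, $\rep{10}_\alpha$ for the Higgs $\rep{10}$'s, and $A$, $E$, $C$, $\bar C$ for the $\rep{45}$, $\rep{54}$, $\rep{16}$, $\brep{16}$. In the basis $\rep5\oplus\brep5$ the VEVs are
\be
\begin{gathered}
\vev E=\diag(e,e),\quad e=\sigma(2,2,2,-3,-3),\\
\vev A=\diag(a,-a),\quad a=(p,p,p,q,q),\qquad \vev C=\vev{\bar C}=v_C>0 .
\end{gathered}
\ee
The most general superpotential for the charged fermion masses is
\be
W_Y=\tfrac12Y^\alpha_{ij}\rep{16}_i\rep{16}_j\rep{10}_\alpha+F_i\,\rep{16}_iXC+\tfrac12X(m_X+\lambda_XE)X ,
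\ee
with symmetric $Y^\alpha$. Clebsch factors common to quarks and leptons are absorbed in the parameters.

Write $F=|F|\bar n$, where $n$ is a unit vector and the bar denotes complex conjugation. The $\rep5$ in $X$ pairs with $v_C|F|\,n^\dagger\brep5+\mu_f\brep5_X$, where $\brep5$ collects the components of the three $\rep{16}_i$. For triplets $\mu_d=m_X+2\lambda_X\sigma$, and for doublets $\mu_e=m_X-3\lambda_X\sigma$. Define
\be
\mu_f=|\mu_f|e^{-i\phi_f},\qquad c_f=\frac{|\mu_f|}{\sqrt{|\mu_f|^2+v_C^2|F|^2}},\qquad s_f=\sqrt{1-c_f^2}.
\ee
The canonically normalized light fields $\psi=d^c,L$ are embedded as
\be
\brep5=R_f\psi,\qquad \brep5_X=-e^{i\phi_f}s_f\,n^\dagger\psi,\qquad R_f=1-(1-c_f)nn^\dagger .
\label{embed}
\ee
With rows labelled by $Q$ or $e^c$, the mass matrices are \cite{Malinsky}
\be
M_u=Y^\alpha\vev{H_u^\alpha},\qquad M_f=ZR_f+\rho_f\,\bar nn^\dagger\quad(f=d,e),
\label{mass}
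\ee
where $Z=Y^\alpha\vev{H_d^\alpha}$ and $\rho_f=-e^{i\phi_f}s_f|F|\vev{H_d^C}$.

\subsection*{Model 1}

Here $N_H=1$, so $Z=rM_u$ for a complex number $r$. Choose the basis in which $M_u=\diag(m_u,m_c,m_t)$. Let $\mathbf d_i$ be the rows of $M_d$. Their norms $h_i$ are fixed by the down quark masses and the CKM matrix $V$:
\be
h_i^2=\sum_j|V_{ij}|^2m_{d_j}^2,\qquad h\equiv\sqrt{h_1^2+h_2^2},\qquad h_3\le m_b .
\ee
We assume
\be
\begin{gathered}
m_\mu\ge3.7m_s,\quad 40\le m_b/m_s\le75,\quad m_u\le0.003m_c,\quad m_c\le0.004m_t,\\
h_1\le0.35m_s,\quad h\le2.9m_s,\quad |V_{td}|m_b\ge0.4m_s,\quad |V_{cd}|\ge0.22 .
\end{gathered}
\label{range}
\ee
In particular $\bar m\equiv m_cm_b/m_t\le0.3m_s$. We show that the quark data force $c_d$ to be small, and that the muon is then too light.

Let $P=1-nn^\dagger$. By Eq.~\eqref{mass}, $M_dP=M_eP=rM_uP$. The rows $\mathbf a_i$ of this matrix obey
\be
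|\mathbf a_i|^2=|r|^2m_{u_i}^2(1-|n_i|^2)\le h_i^2 .
\label{rows}
\ee
The remaining columns are
\be
x_f\equiv M_fn=c_f\,rM_un+\rho_f\bar n .
\label{col}
\ee
Since $(1-|n_2|^2)+(1-|n_3|^2)\ge1$, Eq.~\eqref{rows} gives $|r|^2m_c^2\le h^2+\bar m^2$. Hence
\be
|\mathbf a_1|\le|r|m_u<0.009m_s .
\ee

Next, $\mathbf d_i=\mathbf a_i+(x_d)_in^\dagger$ implies
\be
|\mathbf d_1\wedge\mathbf d_j|=|\mathbf a_1\wedge\mathbf d_j+(x_d)_1n^\dagger\wedge\mathbf a_j|\le|\mathbf a_1|h_j+h_1|\mathbf a_j| .
\ee
The left side is at least the modulus of the minor of $V\diag(m_d,m_s,m_b)$ in rows $1,j$ and columns $s,b$. By unitarity this is $m_sm_b|V_{td}|$ for $j=2$ and $m_sm_b|V_{cd}|$ for $j=3$. It follows that
\be
|\mathbf a_2|>1.06m_s,\qquad|\mathbf a_3|>0.6m_b .
\ee
Put $n_\perp^2=|n_1|^2+|n_2|^2$. Equation \eqref{rows} gives $|r|m_tn_\perp=|\mathbf a_3|$ and $|r|m_c\ge|\mathbf a_2|$. Therefore
\be
n_\perp\le\frac{m_b}{|r|m_t}\le\frac{\bar m}{|\mathbf a_2|}<0.284,\qquad|n_3|>0.958 .
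\ee

The first two components of $x_d$ have joint norm at most $h$, and the third is at most $m_b$ in modulus. By Eq.~\eqref{col},
\be
|\rho_d|\le\frac h{n_\perp}+|r|m_c,\qquad c_d|r|m_t\le\frac{m_b}{|n_3|}+|\rho_d| .
\ee
Combining these, we find
\be
c_d\le\frac{m_b}{|r|m_t|n_3|}+\frac h{|\mathbf a_3|}+\frac{m_c}{m_t}<0.297+0.121+0.004<0.43 .
\ee

Since $s_e\le1$, we can write $\rho_e=t\rho_d$ with $|t|\le1/s_d$. Then
\be
M_e=M_d(P+t\,nn^\dagger)+(c_e-tc_d)\,rM_unn^\dagger .
\ee
The second singular value of a $3\times3$ matrix is at most the operator norm of any two of its rows. We take the first two rows and use $|r|m_cn_\perp\le\bar m$. This gives
\be
m_\mu\le\frac h{s_d}+\Big(1+\frac{c_d}{s_d}\Big)\bar m<1.11\,h+1.48\,\bar m .
\label{muon}
\ee
In the range \eqref{range} the right side is below $3.7m_s$, a contradiction. This proves part (a) of the theorem.

\subsection*{Model 2}

Now $N_H=2$ and $b=9$. We first construct the vacuum. The Higgs superpotential is
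\begin{align}
W_H={}&\tfrac12m_E\Tr E^2+\tfrac13\lambda_E\Tr E^3+\tfrac12m_A\Tr A^2+\lambda_A\Tr EA^2\nonumber\\
&+\bar C(m_C+\lambda_CA)C+\gamma\,\bar C\bar C\,\rep{10}_2\nonumber\\
&+\tfrac12\rep{10}_\alpha(m_{\alpha\beta}+\zeta_{\alpha\beta}E+\zeta'\epsilon_{\alpha\beta}A)\rep{10}_\beta .
\end{align}
Other allowed couplings are set to zero for simplicity. With $z=\bar CC$, the SM singlets have
\begin{align}
W_0={}&30m_E\sigma^2-20\lambda_E\sigma^3+m_A(3p^2+2q^2)+12\lambda_A\sigma(p^2-q^2)\nonumber\\
&+z\big[m_C+\tfrac12\lambda_C(3p+2q)\big].
\end{align}
The $D$-terms vanish. With $\xi=-\lambda_Cv_C^2/4$, the $F$-terms vanish if
\be
\begin{gathered}
m_C=-\tfrac12\lambda_C(3p+2q),\qquad (m_A+4\lambda_A\sigma)p=(m_A-6\lambda_A\sigma)q=\xi,\\
\hat m\equiv m_E-\lambda_E\sigma=-\frac{\lambda_A(p^2-q^2)}{5\sigma}.
\end{gathered}
\ee
Choose $\lambda_C$, $\sigma$, $p$, $q$, $p\pm q$, $3p+q$ and $3p+2q$ all nonzero. These equations then determine $m_C$, $m_A$, $\lambda_A\ne0$ and $\hat m\ne0$. The coupling $\lambda_E$ remains free.

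Let $E_I$ and $A_I$ be the diagonal entries of the VEVs. The $(I,J)$ components of $E$ and $A$ have the mass matrix
\be
\begin{pmatrix}m_E+\lambda_E(E_I+E_J)&\lambda_A(A_I+A_J)\\ \lambda_A(A_I+A_J)&m_A+\lambda_A(E_I+E_J)\end{pmatrix}.
\ee
A component of $C$ whose weight differs from that of $\vev C$ in a set of signs has diagonal mass $-\lambda_C\sum a_i$, summed over that set. There is no $E$--$C$ mixing term. This gives Table \ref{spectrum}.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|c|l|}
\hline
multiplet & fields & eaten & minor\\ \hline
$(6,1,-\frac23)$ & $E$ & 0 & $\hat m+5\lambda_E\sigma$\\
$(1,3,1)$ & $E$ & 0 & $\hat m-5\lambda_E\sigma$\\
$(8,1,0)$ & $E,A$ & 0 & $(\hat m+5\lambda_E\sigma)\xi/p-4\lambda_A^2p^2$\\
$(1,3,0)$ & $E,A$ & 0 & $(\hat m-5\lambda_E\sigma)\xi/q-4\lambda_A^2q^2$\\
$(3,2,-\frac56)$ & $E,A$ & 1 & $\hat m$\\
$(3,2,\frac16)$ & $E,A,C$ & 1 & $-\lambda_C(p+q)\hat m$\\
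$(\bar3,1,-\frac23)$ & $A,C$ & 1 & $-2\lambda_Cp$\\
$(1,1,1)$ & $A,C$ & 1 & $-2\lambda_Cq$\\ \hline
\end{tabular}
\caption{Minors of the Higgs mass matrices. The order of each minor is the number of uneaten multiplets.}
\label{spectrum}
\end{table}

For the singlets, only the $\sigma\sigma$ entry of the Hessian of $W_0$ depends on $\lambda_E$. Its cofactor is $-3\lambda_C^2\xi(3p+2q)/pq\ne0$. So all these uneaten fields are massive, except for at most five values of $\lambda_E$.

The doublets and triplets in $\rep{10}_\alpha$ have the $2\times2$ mass matrices
\be
\mathcal D=m-3\sigma\zeta+q\zeta'\epsilon,\qquad\mathcal T=m+2\sigma\zeta+p\zeta'\epsilon .
\ee
Thus $\mathcal D$ and the symmetric part of $\mathcal T$ can be chosen independently. We take the full doublet matrix, with rows $(H_u^1,H_u^2,H_u^{\bar C})$ and columns $(H_d^1,H_d^2,H_d^C)$, to be
\be
\begin{pmatrix}0&0&0\\ m_H&0&0\\ 0&\gamma v_C&-\lambda_C(3p+q)\end{pmatrix},\qquad m_H\ne0 .
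\ee
This has rank two. The light doublets are
\be
H_u=H_u^1,\qquad H_d=\cos\chi\,H_d^2+\sin\chi\,H_d^C,\qquad\tan\chi=\frac{\gamma v_C}{\lambda_C(3p+q)},
\ee
and we take $0<\chi<\pi/2$. The triplet determinant is $-2\lambda_C(p+q)\det\mathcal T$, which we choose nonzero. The model is therefore admissible.

The matrices $M_u=v_uY^1$ and $Z=v_d\cos\chi\,Y^2$ are now independent. The structure of $M_d$ and $M_e$ resembles that of SU(5) with a vector-like $\rep5+\brep5$ \cite{BBT}, except that $Z$ must be symmetric. Their difference has rank at most one, so their singular values interlace:
\be
\max(m_e,m_d)\le\min(m_\mu,m_s),\qquad\max(m_\mu,m_s)\le\min(m_\tau,m_b).
\label{interlace}
\ee
We now show that, for six distinct positive masses, this necessary condition is also sufficient.

Put the six masses in increasing order. Choose $c<1$ larger than the ratio of each mass to the next, and let $s=\sqrt{1-c^2}$. For each mass $m$, let a trial value $\tilde m$ range over $[m,m/c]$. These intervals are disjoint, so the trial values keep the same order.

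For each generation put $\delta_i=\pm\tilde m_{d_i}$ and $\ell_i=\pm\tilde m_{e_i}$, with the common sign chosen so that $\delta_i<\ell_i$. By Eq.~\eqref{interlace} the three intervals $[\delta_i,\ell_i]$ are disjoint. Hence
\be
w_i^2=(\ell_i-\delta_i)\prod_{j\ne i}\frac{\ell_j-\delta_i}{\delta_j-\delta_i}
\label{w}
\ee
is positive, and we take $w_i>0$. With $\Delta=\diag(\delta_i)$, the matrix $\Delta+ww^T$ has eigenvalues $\ell_i$. Indeed, $\det(\Delta+ww^T-x)$ and $\prod_j(\ell_j-x)$ have the same leading coefficient and agree at the three points $x=\delta_i$. This is the classical solution of the rank-one inverse eigenvalue problem \cite{Golub}.

We choose the parameters as
\be
n=\frac w{|w|},\qquad Z=\Delta+\tfrac12ww^T,\qquad|F|=\frac{c|w|^2}{2sv_d\sin\chi},\qquad\mu_d=-\mu_e=\frac cs\,v_C|F| .
\label{solution}
\ee
The last relation fixes $m_X$ and $\lambda_X$. Then $c_d=c_e=c$ and $\rho_e=-\rho_d=c|w|^2/2$. With $R=1-(1-c)nn^T$, Eq.~\eqref{mass} becomes
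\be
M_d=\Delta R,\qquad M_e=(\Delta+ww^T)R .
\ee
The singular values of $R$ lie in $[c,1]$. Each resulting mass $m'$ therefore obeys $c\tilde m\le m'\le\tilde m$. It follows that $\tilde m\mapsto m\,\tilde m/m'$, taken componentwise, maps the six-dimensional box of trial values continuously into itself. By Brouwer's theorem it has a fixed point, and there $m'=m$ for all six masses.

Finally, let $U_d$ be the left rotation that diagonalizes $M_d$, and put
\be
M_u=U\diag(m_u,m_c,m_t)U^T,\qquad U^\dagger U_d=V^*\Phi,
\label{up}
\ee
where $\Phi$ is any diagonal matrix of phases. This reproduces any up quark masses and any CKM matrix.

\section{Numerical input and results}

We use the running parameters of Ref.~\cite{AHS}. At $M_G$, for $\tan\beta=5$, superpartners at 3 TeV and no threshold corrections,
\be
\frac{m_e}{m_d}=0.410\pm0.007,\qquad\frac{m_\mu}{m_s}=4.33\pm0.06,\qquad\frac{m_\tau}{m_b}=1.31\pm0.01 .
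\ee
These ratios change by about 1\% or less when the superpartners are moved to 10 TeV. The following combinations are practically unaffected by running with the gauge and top couplings, so we take them from the values at $M_Z$:
\be
\begin{gathered}
m_d/m_s=0.0503,\qquad m_u/m_c=0.0020,\qquad m_\tau/m_\mu=17.0,\\
(|V_{ub}|,|V_{cb}|,|V_{td}|)\,m_b/m_s=(0.197,\,2.23,\,0.457),\qquad|V_{cd}|=0.225 .
\end{gathered}
\ee
The products with $m_b/m_s$ are also insensitive to the $\tan\beta$-enhanced threshold corrections of Ref.~\cite{AHS}. The ratio $m_c/m_t$ is $0.0037$ at $M_Z$ and decreases with scale. We obtain
\be
m_b=56.2m_s,\qquad h_1=0.30m_s,\qquad h=2.46m_s,\qquad\bar m<0.21m_s ,
\ee
so the data lie in the range \eqref{range}.

For Model 1, Eq.~\eqref{muon} then gives $m_\mu<3.1m_s$. Threshold corrections would have to lower $m_\mu/m_s$ by more than a quarter to evade this bound.

For Model 2 the ordering is $m_e<m_d<m_s<m_\mu<m_b<m_\tau$, which satisfies Eq.~\eqref{interlace}. As $c\to1$, the solution tends to the closed form \eqref{w} with the physical masses. In units of $m_s$,
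\be
\delta=(-0.0503,\,1,\,56.2),\qquad\ell=(-0.0206,\,4.33,\,73.6),
\ee
\be
(w_1^2,w_2^2,w_3^2)=(0.162,\,4.256,\,16.342).
\ee
As a check, $|w|^2=\sum(\ell_i-\delta_i)=20.76$.

The largest ratio of consecutive masses is $m_b/m_\tau=0.76$. An exact solution therefore exists at $c=0.8$, $s=0.6$, and we use it from now on. The trace relation gives $|w|^2\le40.3m_s$ throughout the box of trial values. With $y_\tau=m_\tau/v_d\simeq0.04$,
\be
2\rho_e\le32.3m_s,\qquad\|Y^2\|\le\frac{1.25\,y_\tau}{\cos\chi},\qquad|F|\le\frac{0.37\,y_\tau}{\sin\chi}.
\label{sizes}
\ee
For $\sin\chi=0.1$ we have $\|Y^2\|\lesssim0.05$ and $|F|\lesssim0.15$. The heavy matter triplet and doublet are degenerate, so they do not disturb unification at one loop.

We next check perturbativity up to $M_{\rm Pl}=2.4\times10^{18}$ GeV. We use a common threshold at $M_G$ with $\alpha_G^{-1}=24$, so the range of $t=\ln\mu$ has length $4.79$. Equation \eqref{RG} gives $\alpha_G^{-1}(M_{\rm Pl})=17$.

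The two-loop gauge coefficient \cite{MV} is $-384+16\sum T+4\sum TC_2=1159$, where $C_2=45T/\dim\rep R$ is the Casimir invariant. Yukawa terms only slow the growth, so
\be
-\frac{d\alpha_G^{-1}}{dt}\le1.433+14.7\,\alpha_G .
\ee
Going from $\alpha_G^{-1}=24$ to 18 takes $\Delta t>2.66$, and going from 18 to 12 takes $\Delta t>2.25$. Thus $\alpha_G^{-1}(M_{\rm Pl})>12$ at two loops.

For the trilinear couplings $\mathsf Y^{ijk}$, let $\Gamma$ be the largest eigenvalue of $\frac12\mathsf Y^{ikl}\mathsf Y^*_{jkl}$. In every trilinear term, including those of the next section, the three Casimirs add up to at least 9. The one-loop equations \cite{MV} then imply
\be
16\pi^2\frac{d\Gamma}{dt}\le6\Gamma(\Gamma-6g^2).
\ee
Since $g$ grows, the condition $\Gamma\le6g^2$ persists if it holds at $M_G$, where $6g^2\simeq3.1$. The top coupling $y_t\simeq0.5$ contributes $5y_t^2\simeq1.3$, and the other matter couplings are small. The Higgs couplings can be scaled down together without changing the vacuum. So the condition can be met.

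\section{Neutrino oscillation data and leptogenesis}

We add odd gauge singlets $S_a$, as in the double seesaw \cite{double}:
\be
W_S=G_{ia}\rep{16}_iS_a\bar C+\tfrac12\mu_{ab}S_aS_b+\lambda_SS_0X\rep{10}_1 .
\ee
They do not change $b$ or the charged fermion masses. The first two terms allow arbitrary $\nu^cS$ and $SS$ masses.

By Eq.~\eqref{embed}, the fields $\nu^c$ couple to $LH_u$ through $Y^1R$, and $S_0$ couples through $\lambda_Ss\,n^\dagger$ up to a phase. The total Yukawa matrix $\mathcal Y$ of the neutral fields has the Gram matrix
\be
\mathcal G=\mathcal Y^\dagger\mathcal Y=R\big(Y^{1\dagger}Y^1+\tilde\lambda^2nn^\dagger\big)R,\qquad\tilde\lambda=|\lambda_S|s/c .
\ee
Consider a seesaw sector with $k$ singlets far below $M_G$,
\be
W=N_Iy_{Ij}L_jH_u+\tfrac12M_IN_I^2 .
\label{seesaw}
\ee
It can be realized in Model 2 if and only if $y^\dagger y\le\mathcal G$.

The condition is necessary because the $N_I$ are orthonormal combinations of $\nu^c$ and $S$. For sufficiency, take the $k+3$ fields $\nu^c_i,S_0,\dots,S_{k-1}$ and put $y'=(\mathcal G-y^\dagger y)^{1/2}$. The matrix with rows $y$ and $y'$ has the same Gram matrix as $\mathcal Y$. A unitary change of basis therefore gives fields $N_I$ and $N'_j$ with couplings $y$ and $y'$.

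Now add $k+3$ further singlets $S'_j$ and $S''_I$. Each may have a mass term with any combination of the previous fields. We choose
\be
W=M_0N'_jS'_j+\sqrt{M_0M_I}\,N_IS''_I-\tfrac12M_0S''_IS''_I,\qquad M_0\sim10^{15}\ {\rm GeV}.
\ee
The Dirac pairs $(N',S')$ decouple without generating a neutrino mass. Integrating out $S''$ leaves Eq.~\eqref{seesaw}, up to relative corrections of order $M_I/M_0$.

For $\lambda_S=0$, the matrix $\mathcal G$ has an eigenvalue no larger than $y_u^2$, with $y_u\simeq3\times10^{-6}$. This small coupling is the familiar obstacle to leptogenesis in SO(10) \cite{AFS}. The matter $\rep{10}$ raises the limit substantially, as we now show.

Let $\omega$ be the norm of the $d$ and $s$ components of $U_d^\dagger\bar n$. We have $M_e=M_d+2\rho_e\bar nn^\dagger$. The first two rows of $U_d^\dagger M_e$ then give $m_\mu\le m_s+2\rho_e\omega$. By Eq.~\eqref{sizes}, $\omega\ge0.1$.

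Pass to the basis in which $Y^1$ is diagonal. Choose $\Phi$ in Eq.~\eqref{up} so that the three contributions to $n_1$ add in phase. Then
\be
|n_1|\ge0.22\,\omega,\qquad n_\perp\le\omega+0.045 .
\ee
For a unit vector $x$, put $Q=\sum_iy_{u_i}^2|x_i|^2+\tilde\lambda^2|n^\dagger x|^2$. We have
\be
|n_1x_1|\le|n^\dagger x|+|n_2x_2|+|x_3|,\qquad|x_2|^2+|x_3|^2\le Q/y_c^2 .
\ee
For $\tilde\lambda=0.1$ and $y_c\simeq1.4\times10^{-3}$, the Cauchy--Schwarz inequality gives
\be
\frac{y_c^2}Q\le\frac{n_\perp^2+y_c^2/y_t^2+y_c^2/\tilde\lambda^2}{|n_1|^2}<49 .
\ee
Hence $\mathcal G\ge(cy_c/7)^2$. Every seesaw sector with
\be
\|y\|\le1.6\times10^{-4}
\label{ystar}
\ee
can be realized, whatever its flavour structure.

We use $k=5$, and work in the charged lepton mass basis with $v=174$ GeV and $\sin\beta\simeq1$. The fields $N_1$ and $N_2$ have masses $M$ and $M+\Delta M$. They couple only to $L_\tau$, with strengths $y_0$ and $y_0e^{\pm i\pi/4}$. We take
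\be
M=10^4\ {\rm GeV},\qquad\frac{y_0^2v^2}M=5.4\ {\rm meV},\qquad\text{so that}\quad y_0^2=1.8\times10^{-12}.
\ee
They contribute $7.6$ meV to the $\tau\tau$ entry of the neutrino mass matrix. The triplet in $E$ contributes about $\lambda_X\zeta_{11}s^2v^2/M_G\lesssim10^{-4}$ eV.

Given a target matrix $m_\nu$, subtract these two contributions and write the remainder as $U'\diag(m'_i)U'^T$ with $U'$ unitary. Give $N_3$, $N_4$ and $N_5$ the mass $M'=10^6$ GeV and the couplings
\be
y=\frac{i\sqrt{M'}}v\diag\big(\sqrt{m'_i}\big)U'^T .
\ee
The seesaw formula then returns $m_\nu$. If $\|m_\nu\|\le0.1$ eV, then $m'_i<0.11$ eV and the full $5\times3$ Yukawa matrix has norm below $7\times10^{-5}$. This satisfies Eq.~\eqref{ystar} with a factor of two to spare for running. Both orderings and all phases are covered, which completes part (b) of the theorem.

The baryon asymmetry comes from resonant leptogenesis \cite{resonant}, which we evaluate with the standard Boltzmann approximation. We take the scalar superpartners and higgsinos at $M_S\gtrsim100$ TeV, so the non-supersymmetric equations apply at $T\lesssim M$. Only one lepton flavour is involved, and the effects of $N_{3,4,5}$ are negligible.

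For $y_0^2/8\pi\ll\Delta M/M\ll1$, the self-energy diagram \cite{CRV} gives
\be
\epsilon_1=\epsilon_2=\frac{y_0^2}{16\pi}\frac M{\Delta M},
\ee
with the sign of the phase chosen to make these positive. Each singlet has the decay parameter $K_i=5.4\ {\rm meV}/1.08\ {\rm meV}=5$. For a nearly degenerate pair in this strong washout regime, with $K=K_1+K_2$, one has \cite{BDB}
\be
\begin{gathered}
\eta_B\simeq0.96\times10^{-2}(\epsilon_1+\epsilon_2)\,\frac2{Kz_B}\big(1-e^{-Kz_B/2}\big),\\
z_B\simeq2+4K^{0.13}e^{-2.5/K}.
\end{gathered}
\ee
At $K=10$ we find $z_B=6.2$ and
\be
\eta_B\simeq2.2\times10^{-17}\,\frac M{\Delta M}.
\ee
The observed value $6.1\times10^{-10}$ \cite{Planck} corresponds to $\Delta M/M\simeq4\times10^{-8}$. This exceeds $y_0^2/8\pi\simeq7\times10^{-14}$ by more than five orders of magnitude. Corrections of order one, such as spectator effects, therefore only rescale $\Delta M$.

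The asymmetry freezes out near $T=M/z_B\simeq1.6$ TeV, while sphalerons are still active. A reheating temperature $T_R=10^4$ GeV suffices. This is far below the gravitino limit $T_R\lesssim10^{6\text{--}8}$ GeV \cite{Kawasaki} left as a problem in Ref.~\cite{Kikuchi}.

Finally we comment on proton decay. The dimension-five operators involve $Y^1$, $Y^2$ and $F\tan\chi$, which are of the size of the MSSM Yukawa couplings. Their scale is set by $\mathcal T$, which does not enter the fermion fit. We have not computed the lifetime in Model 2, since it depends on the soft terms.

For orientation, minimal SU(5) with triplet mass $M_T$, and with higgsinos and sfermions at $M_S$, gives \cite{Hisano}
\be
\tau(p\to K^+\bar\nu)\sim4\times10^{35}\ {\rm yr}\;\sin^42\beta\,\Big(\frac{M_S}{100\ {\rm TeV}}\Big)^2\Big(\frac{M_T}{10^{16}\ {\rm GeV}}\Big)^2 .
\ee
For $\tan\beta=5$, $M_S=10^3$ TeV and $M_T=10^{16}$ GeV, this is about 150 times the limit of $5.9\times10^{33}$ yr \cite{SK}. The same growth with $M_S$ holds in Model 2, and such heavy sfermions are consistent with the leptogenesis scenario above.

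\section{Conclusion}

The smallest one-loop coefficient of a realistic renormalizable supersymmetric SO(10) model with matter parity is $b=9$. Symmetry breaking requires $\rep{45}+\rep{54}+\rep{16}+\brep{16}$, and the fermion masses require three $\rep{10}$'s. The only possibility with two $\rep{10}$'s violates the muon mass bound \eqref{muon}. The lower bound on $b$ assumes tree-level matching, so it does not cover models in which large superpartner loops generate the fermion masses.

Model 2 attains the bound. Its only constraint on the charged fermions is the interlacing condition \eqref{interlace}, which the data satisfy. It is perturbative up to the Planck scale and needs no operator suppressed by a cutoff. With gauge singlets it reproduces the neutrino data and the baryon asymmetry at $T_R=10^4$ GeV.

The model accommodates the neutrino parameters rather than predicting them. It needs the usual tuning of the Higgs doublet mass, and our leptogenesis solution needs a second tuning, of the singlet mass splitting. Whether these can be removed by a symmetry without raising $b$ remains open.

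\end{document}
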